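\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathrm{E}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Winner-Take-All in Parallel Contests with\\ Multiple Entry and Multidimensional Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parallel rank-order contests in which a contestant may enter several contests. She privately knows a skill for each contest and an entry cost for each set of contests, and these may be arbitrarily correlated. First, we show that the symmetric equilibria of the contestants are given by the maximizers of a concave welfare function. An equilibrium therefore exists, and payoffs and effort distributions are unique. Next, we prove our main result: if contestants regard contests as gross substitutes, then winner-take-all is a dominant strategy for a designer who values the highest effort. It maximizes that effort in the increasing convex order, for every market size, every type distribution and all prizes of the other designers. Finally, we show that neither the objective nor the substitutes condition can be left unrestricted. For total effort, the known dominance under single entry fails as soon as contestants may enter two of three contests, although winner-take-all always secures half of the optimum. Without substitutes, it has no constant guarantee for either objective.
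\end{abstract}

\section{Introduction}

A basic finding of contest theory is that a designer who faces linear effort costs should put her whole budget into one prize \cite{MS01,CHS19}. The finding concerns a fixed field of contestants. On a crowdsourcing platform, the field depends on the prizes. A single large prize may drive weaker solvers to other contests, and with them goes the pressure that makes the strongest solver work hard. Whether winner-take-all survives this competition is a central question in the study of parallel contests \cite{AM09,DGLLL21,SEL20}.

Deng, Li, Li and Qi \cite{DLLQ25} showed that it does when each contestant has one private skill, pays nothing to enter, and joins exactly one contest. They left open what happens when contestants can join several contests, or have other cost functions. These restrictions matter in practice. Solvers work on several tasks, are better suited to some than to others, and differ in how many they can take on.

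The restrictions also matter for the analysis. In \cite{DLLQ25}, contestants sort themselves one skill level at a time, and the designer's utility has a closed form. Without the restrictions, a change of prizes may draw strong contestants from a second contest, which then becomes attractive to contestants of quite different skills in the first. The effect can pass through any number of contests before it returns.

In this paper, we allow multiple entry, contest-specific skills and private entry costs together. We compare two equilibria without solving for either, by grouping contestants according to how much their payoffs change.

\subsection{Main Contributions}

\begin{enumerate}
\item For arbitrary prizes, skills and entry costs, the equilibrium entry rules are the maximizers of a concave function. An equilibrium exists, and payoffs and the effort distribution in each contest are unique (Theorem~\ref{thm:eq}). This answers the question of \cite{DLLQ25} about contestants who attend several contests.
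\item When contests are gross substitutes, winner-take-all is a dominant strategy for the highest effort, in the increasing convex order (Theorem~\ref{thm:main}). The condition covers private capacities, eligibility rules, entry costs and outside options. The skills need only have finite means. The result extends to concave effort costs (Corollary~\ref{cor:spe}).
\item For total effort, dominance fails in the model of \cite{DLLQ25} once a second entry is allowed (Theorem~\ref{thm:total}). Under substitutes, winner-take-all still obtains half of the optimum for every objective with non-increasing rank weights (Theorem~\ref{thm:half}). Without substitutes, it can lose a factor linear in the number of contests (Theorem~\ref{thm:compl}).
\end{enumerate}

The proofs are given in the appendix.

\subsection{Related Works}

\subsubsection{Multiple Contests}

The closest work is \cite{DLLQ25}, which builds on the model without effort in \cite{DLLQ22}. For a common skill and a single free entry, it proves that winner-take-all is dominant for all non-increasing rank weights. Our results separate these objectives: dominance for the highest effort holds in every substitutes market, while dominance for total effort depends on single entry.

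DiPalantino and Vojnovi\'c \cite{DV09} introduce parallel all-pay contests with a private vector of skills, and we adopt their payoff specification. Their contests have one prize each, and a contestant joins one contest. Azmat and M\"oller \cite{AM09} and Deng, Gafni, Lavi, Lin and Ling \cite{DGLLL21} find that the monopolist's optimal contest prevails under competition for identical contestants who enter once. Stouras, Erat and Lichtendahl \cite{SEL20} show, in a different model of submission quality, that competing designers who seek the best submission may offer several prizes. K\"orpeo\u{g}lu, Korpeoglu and Hafal{\i}r \cite{KKH22} allow multiple entry with noisy output and study the size of awards. We know of no earlier dominance result for prize structures with privately informed contestants who have multidimensional types or enter several contests.

\subsubsection{Single Contest}

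Moldovanu and Sela \cite{MS01} prove that one prize maximizes total effort under linear or concave costs, and Baranski and Goel \cite{BG24} treat finite type spaces. Chawla, Hartline and Sivan \cite{CHS19} study the highest effort. Liu and Lu \cite{LL19} add an entry cost common to all contestants. Even for one contest, Theorem~\ref{thm:main} allows the entry cost to be private and correlated with skill.

We also use several known ideas. Lemma~\ref{lem:rep} is an envelope argument in the manner of \cite{M81}. The principle that entry into efficient auctions maximizes welfare appears in \cite{LS94,AGV14}. Single crossing of interim allocation functions is used in \cite{MS06,DLLQ25}. Gross substitutes were introduced in \cite{KC82}, and Lemma~\ref{lem:demand} is a greedy property of the kind familiar in discrete convex analysis \cite{M03}. The new step is the comparison of equilibria in Lemmas~\ref{lem:level} and~\ref{lem:compare}.

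\section{Model and Preliminaries}

There are $m\ge1$ contests and $n\ge2$ contestants. Designer $j\in[m]$ has a budget $T_j>0$. She chooses prizes $w_{j,1}\ge\dots\ge w_{j,n}\ge0$ with sum at most $T_j$. The structure $(T_j,0,\dots,0)$ is \emph{winner-take-all}. A contest with $w_{j,1}=w_{j,n}$ is \emph{flat}.

Each contestant privately knows her type $(v,c)$. Here $v\in(0,\infty)^m$ lists her skills, and $c:2^{[m]}\to[0,\infty]$, with $c(\emptyset)=0$, gives her cost of entering each set of contests. Types are independent across contestants and have a common public distribution with $\E[v_j]<\infty$ for all $j$. The distribution may have atoms, and the components of a type may be correlated in any way.

The game has two stages.
\begin{itemize}
\item The designers announce their prize structures.
\item Each contestant simultaneously chooses a set $S\subseteq[m]$ and an effort $e_j\ge0$ for each $j\in S$.
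\end{itemize}
Each contest awards its prizes to its entrants in decreasing order of effort, breaking ties uniformly at random. A contestant who receives the prize $W_j$ in contest $j$ has utility
\[
\sum_{j\in S}(v_jW_j-e_j)-c(S).
\]
As in \cite{DV09}, utility is measured in units of effort, and $v_j$ is the effort that one unit of prize in contest $j$ is worth to her.

\begin{definition}
A symmetric strategy is a measurable map from types to distributions over choices $(S,(e_j)_{j\in S})$. It is a \emph{symmetric Bayesian Nash equilibrium} (sBNE) if almost every type best responds when all others follow it. Its \emph{entry rule} $\pi$ is the induced map from types to distributions over $S$.
\end{definition}

\begin{definition}[Substitutes]\label{def:sub}
Contests are \emph{substitutes} if almost every cost function $c$ has the following property. For all $X,Y\subseteq[m]$ and $k\in X\setminus Y$, there is $J\subseteq Y\setminus X$ with $|J|\le1$ such that
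\[
c\big((X\setminus\{k\})\cup J\big)+c\big((Y\setminus J)\cup\{k\}\big)\le c(X)+c(Y).
\]
\end{definition}

This is the exchange form of the gross substitutes condition for $-c$ \cite{KC82,FY03}. The main example is
\[
c(S)=\sum_{j\in S}c_j+\kappa(|S|),
\]
where $c_j\in[0,\infty]$ and $\kappa$ is convex, possibly infinite, with $\kappa(0)=0$. To check the definition, take any singleton $J$ if $Y\setminus X\neq\emptyset$, and $J=\emptyset$ otherwise. An infinite $c_j$ expresses ineligibility, and $\kappa$ can express a capacity. All of these may depend on the type. Additive costs on the independent sets of a matroid also qualify \cite{M03}. Up to tie-breaking and the option to stay out, the model of \cite{DLLQ25} has $v_1=\dots=v_m$, all $c_j=0$, and capacity one.

\begin{definition}[Effort objective]
Let $e_j^{(k)}$ be the $k$-th highest effort in contest $j$, or zero if there are fewer than $k$ entrants. An \emph{effort objective} is $\E[\sum_k\alpha_ke_j^{(k)}]$ with $\alpha_1\ge\dots\ge\alpha_n\ge0$ and $\alpha_1>0$. The \emph{highest effort} has $\alpha=(1,0,\dots,0)$, and the \emph{total effort} has $\alpha=(1,\dots,1)$.
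\end{definition}

\section{Contestant Equilibrium}\label{sec:CE}

In this section the prize structures are fixed, and contests need not be substitutes. We first reduce an equilibrium to its entry rule and then characterize that rule.

\subsection{Representation of Equilibrium Strategy}

Let $b_k(s)=\binom{n-1}{k-1}s^{k-1}(1-s)^{n-k}$. The \emph{interim allocation function} of contest $j$ is
\[
x_j(s)=\sum_{k=1}^n w_{j,k}b_k(s).
\]
It is the expected prize of an entrant whom each other contestant beats with probability $s$. It is constant in a flat contest and strictly decreasing otherwise. Given an entry rule, define
\begin{gather*}
\Phi_j(t)=\Pr[j\in S,\ v_j>t],\qquad u_j(v)=\int_0^v x_j(\Phi_j(t))\,dt,\\
\beta_j(s)=\int_0^\infty\big(x_j(s)-x_j(\Phi_j(t))\big)^+dt .
\end{gather*}
Since $x_j$ is Lipschitz and $\int\Phi_j\le\E[v_j]$, the non-increasing function $\beta_j$ is finite and continuous on $[0,1]$. For $y\in\mathbb R^m$, write $y(S)=\sum_{j\in S}y_j$ and $\Opt_c(y)=\arg\max_S\,(y(S)-c(S))$.

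\begin{lemma}\label{lem:rep}
An entry rule belongs to an sBNE if and only if
\begin{equation}\label{eq:entry}
S\in\Opt_c\big(u_1(v_1),\dots,u_m(v_m)\big)\quad\text{almost surely.}
\end{equation}
In every such sBNE, the best payoff that skill $v$ can obtain in contest $j$, before entry costs, is $u_j(v)$. A contestant's effort in contest $j$, taken as zero if she stays out, is distributed as $\beta_j(U)$ with $U$ uniform on $[0,1]$.
\end{lemma}

\subsection{Characterization of Contestant Equilibrium}

Let $H_j(\phi)=\int_0^\phi x_j(s)\,ds$, and define
\[
\mathcal W(\pi)=\sum_{j=1}^m\int_0^\infty H_j(\Phi_j(t))\,dt-\E[c(S)].
\]
Then $n\mathcal W(\pi)$ is the expected value of the prizes to their winners when each contest ranks by skill, less the entry costs.

\begin{theorem}\label{thm:eq}
The entry rules of sBNEs are exactly the maximizers of the concave function $\mathcal W$, and a maximizer exists. All sBNEs have the same functions $u_j$ and $\beta_j$, and the same $\Phi_j$ for every contest that is not flat.
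\end{theorem}

In particular, the prize structures determine each designer's utility, and no equilibrium selection is needed.

\section{Optimal Prize Structure}\label{sec:designer}

Fix a designer $j$ and the prizes of all the others. By rescaling $v_j$, assume $T_j=1$. We compare winner-take-all with another feasible structure $(w_1,\dots,w_n)$, whose interim allocation function is $x$. Put
\[
\varepsilon=1-w_1>0,\qquad \xi(s)=(1-s)^{n-1},\qquad \delta(s)=\xi(s)-x(s).
\]

\subsection{Comparison of Two Equilibria}

Take an sBNE for each of the two choices. For a contest $k$, write $\Phi_k,u_k^*,\beta^*_k$ for the functions of Section~\ref{sec:CE} when $j$ uses winner-take-all, and $\Psi_k,u_k,\beta_k$ when she uses the alternative. Let $D_k=u_k^*-u_k$. We drop the index when $k=j$. The symbol $D_k'$ denotes the right derivative, so
\[
D'(t)=\xi(\Phi(t))-x(\Psi(t)),\qquad D_k'(t)=x_k(\Phi_k(t))-x_k(\Psi_k(t))\quad(k\ne j).
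\]
The substitutes condition is used only through the following lemma.

\begin{lemma}\label{lem:demand}
Let $c$ have the property in Definition~\ref{def:sub}. Let $y,d\in\mathbb R^m$, $\ell>0$ and $P=\{k:d_k>\ell\}$. If $S\in\Opt_c(y)$ and $S^*\in\Opt_c(y+d)$, then $|S^*\cap P|\ge|S\cap P|$.
\end{lemma}

Thus the pairs of a contest and a skill whose payoff rises by more than $\ell$ do not lose entrants in total. A contest with unchanged prizes can become more rewarding only by becoming less crowded. These two observations yield a constraint on contest $j$ alone.

Call $\ell\ne0$ a \emph{regular level} if, for every $k$, the set $D_k^{-1}(\ell)$ is finite, and at each of its points $\Phi_k$ and $\Psi_k$ are continuous and $D_k'\neq0$.

\begin{lemma}\label{lem:level}
Almost every level is regular, and $D(t)\to\infty$ as $t\to\infty$. If contests are substitutes and $\ell>0$ is regular, then $\Pr[j\in S,\ D(v_j)>\ell]$ is at least as large under winner-take-all as under the alternative.
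\end{lemma}

The set $\{D>\ell\}$ may consist of many intervals, and winner-take-all may lose entrants on some of them. The next lemma controls the damage. Let $\chi(a)=a(1-a)$ for $a\le\frac12$, and $\chi(a)=\frac14$ for $a\ge\frac12$.

\begin{lemma}\label{lem:compare}
Suppose that contests are substitutes. Let $A:[0,1]\to[0,1]$ be non-decreasing, let $M:[0,1]\to\mathbb R$, and assume that on $[0,1]$
\begin{equation}\label{eq:cond}
A\ge1-\xi,\qquad M\ge\delta A,\qquad M\ge\varepsilon\chi(A).
\end{equation}
If $f$ is integrable and $f(t)\ge M(\Psi(t))-A(\Psi(t))D'(t)$ for all $t$, then $\int_0^\infty f(t)\,dt\ge0$.
\end{lemma}

\subsection{Highest Effort Objective}

We now relate Lemma~\ref{lem:compare} to effort. For a continuous non-decreasing function $A$ with $A(0)=0$, let
\[
K_A^*(\phi)=\int_0^1(\xi(s)-\xi(\phi))^+dA(s),\qquad K_A(\psi)=\int_0^1(x(s)-x(\psi))^+dA(s).
\]
By Fubini's theorem,
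\begin{equation}\label{eq:layer}
\int_0^1\beta^*dA=\int_0^\infty K_A^*(\Phi(t))\,dt,\qquad \int_0^1\beta\,dA=\int_0^\infty K_A(\Psi(t))\,dt.
\end{equation}
We have $K_A(\psi)=\int_0^\psi(x(s)-x(\psi))\,dA(s)$ and $K_A^*(\phi)\ge\int_0^\psi(\xi(s)-\xi(\phi))\,dA(s)$ for all $\phi,\psi$. Hence
\begin{equation}\label{eq:master}
K_A^*(\Phi(t))-K_A(\Psi(t))\ \ge\ \int_0^{\Psi(t)}\delta\,dA-A(\Psi(t))D'(t).
\end{equation}
This has the form required by Lemma~\ref{lem:compare}, and it leads to the main result.

\begin{theorem}\label{thm:main}
Suppose that contests are substitutes, and fix any prize structures of the designers other than $j$. Let $Y^*$ be the equilibrium highest effort in contest $j$ under winner-take-all, and let $Y$ be that under any other feasible prize structure. Then
\[
\E[g(Y^*)]\ge\E[g(Y)]\qquad\text{for every non-decreasing convex function }g.
\]
In particular, winner-take-all is a dominant strategy for the highest effort objective.
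\end{theorem}

The freedom in $g$ allows nonlinear costs. Suppose that effort $e$ in contest $k$ costs $C_k(e)$ instead of $e$, where $C_k$ is an increasing bijection of $[0,\infty)$.

\begin{corollary}\label{cor:spe}
If contests are substitutes and $C_j$ is concave, then the conclusion of Theorem~\ref{thm:main} holds for designer $j$, whatever the other $C_k$ are. If all $C_k$ are concave and all designers maximize the highest effort, then there is a subgame perfect equilibrium in which every designer uses winner-take-all.
\end{corollary}

\subsection{General Effort Objective}

In view of \cite{DLLQ25}, one might expect Theorem~\ref{thm:main} to extend to total effort. A second entry is enough to prevent this.

\begin{theorem}\label{thm:total}
Let $m=3$, and let every contestant enter up to two contests at no cost. For every sufficiently large $n$, there are a continuous distribution of a common skill $v_1=v_2=v_3$ and prize structures for contests $2$ and $3$ such that designer $1$ obtains strictly more total effort from $(\frac12,\frac12,0,\dots,0)$ than from $(1,0,\dots,0)$.
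\end{theorem}

The advantage in our example is exponentially small in $n$. In general we have the following bound, whose constant we have not optimized.

\begin{theorem}\label{thm:half}
Suppose that contests are substitutes. For every effort objective and all prizes of the other designers, winner-take-all gives designer $j$ at least half the utility of any feasible prize structure.
\end{theorem}

Complementarities between contests destroy both guarantees.

\begin{theorem}\label{thm:compl}
For every $m\ge13$, there is a market with $m$ contests and two contestants in which, for one designer and every effort objective, the prizes $(1,0)$ yield at most $280/(m-1)$ times the utility of the prizes $(\frac23,\frac13)$.
\end{theorem}

\section{Conclusion and Future Works}

A designer who wants the best submission can choose her rank-order prizes without knowing the other prizes or the type distribution. If contests are substitutes and her contest has linear or concave effort costs, one prize is optimal. For total effort, the same choice is approximately optimal under linear costs, but it need not be a best response.

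Three questions remain. The first is the best constant in Theorem~\ref{thm:half}, which we expect to be much closer to one. The second is whether exact dominance holds for the sum of the top few efforts. The third concerns costs outside our model, such as a convex cost of the effort summed over contests, or private marginal costs of effort that differ between contests.

\appendix
\section*{Appendix}

\section{Missing Proofs in Section \ref{sec:CE}}

\subsection{Proof of Lemma \ref{lem:rep}}

\begin{proof}
Given $S$, utility is additive over contests. A best response therefore uses an optimal effort in each contest entered, and chooses $S$ to maximize the sum of the optimal payoffs less $c(S)$. So we can analyze efforts in one contest at a time, and we drop its index. In a flat contest the only optimal effort is zero, the payoff is $u(v)$, and $\beta=0$. Now suppose that the contest is not flat. Since $x(\Phi(t))$ is non-decreasing, $u$ is convex and
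\begin{equation}\label{eq:conj}
\beta(s)=\sup_{v\ge0}\,\big(vx(s)-u(v)\big).
\end{equation}
The supremum is attained at $v$ exactly when $x(s)$ is a subgradient of $u$ at $v$.

\medskip\noindent\textbf{Necessity.} In an sBNE, no effort level is chosen by entrants with positive probability. Otherwise an arbitrarily small increase from that level would raise the expected prize by a fixed positive amount. Let $Q(e)$ be the probability that a contestant enters and exerts more than $e$. Effort $e$ yields the expected prize $x(Q(e))$. On the event of entry, the variable $s=Q(e)$ is distributed as Lebesgue measure on $[0,\Phi(0)]$.

The optimal payoff $\tilde u(v)=\sup_e(vx(Q(e))-e)$ is convex, vanishes at zero, and has slopes in $[x(\Phi(0)),x(0)]$. For almost every entrant, $x(s)$ is a subgradient of $\tilde u$ at her skill. Let $t>0$ be a point where $\tilde u$ is differentiable. Entrants with skill above $t$ have $x(s)\ge\tilde u'(t)$ and total mass $\Phi(t)$, so $x(\Phi(t))\ge\tilde u'(t)$. The other entrants have $x(s)\le\tilde u'(t)$ and mass $\Phi(0)-\Phi(t)$, so $x(\Phi(t))\le\tilde u'(t)$. If either mass is zero, the corresponding inequality follows from the range of the slopes. Hence $\tilde u=u$, which gives \eqref{eq:entry}.

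By \eqref{eq:conj}, an entrant's effort is $vx(s)-u(v)=\beta(s)$. Since $\beta=0$ on $[\Phi(0),1]$, the effort of a contestant is distributed as $\beta(U)$.

\medskip\noindent\textbf{Sufficiency.} Let an entrant with skill $v$ draw $s$ uniformly from $[\Phi(v),\Phi(v-)]$, which may be a single point, and exert $\beta(s)$. On the event of entry, $s$ is distributed as Lebesgue measure on $[0,\Phi(0)]$. On this interval $\beta$ decreases strictly and continuously to zero. So effort $\beta(s)$ yields the expected prize $x(s)$, and efforts above $\beta(0)$ are wasteful. By \eqref{eq:conj}, skill $v$ earns at most $u(v)$. Every $s\in[\Phi(v),\Phi(v-)]$ attains this bound, because $x(s)$ is then a subgradient of $u$ at $v$. Under \eqref{eq:entry}, the strategy is an sBNE.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}

\begin{proof}
Each $\Phi_j(t)$ is linear in $\pi$ and each $H_j$ is concave, so $\mathcal W$ is concave. Also $0\le H_j(\Phi_j(t))\le T_j\Pr[v_j>t]$, and this bound is integrable. Any set satisfying \eqref{eq:entry} has $c(S)\le\sum_jT_jv_j$, and staying out gives $\mathcal W=0$. We may therefore restrict attention to rules with finite expected cost.

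Let $\pi,\tilde\pi$ be two such rules, and let $\Phi_j,u_j$ belong to $\pi$. By dominated convergence and Fubini's theorem, the derivative of $\mathcal W$ at $\pi$ in the direction $\tilde\pi-\pi$ is
\begin{multline*}
\sum_j\int_0^\infty x_j(\Phi_j)(\tilde\Phi_j-\Phi_j)\,dt-\E_{\tilde\pi}[c(S)]+\E_\pi[c(S)]\\
=\E_{\tilde\pi}\Big[\sum_{j\in S}u_j(v_j)-c(S)\Big]-\E_{\pi}\Big[\sum_{j\in S}u_j(v_j)-c(S)\Big].
\end{multline*}
By concavity, $\pi$ is a maximizer if and only if this is non-positive for every $\tilde\pi$. That is condition \eqref{eq:entry}.

View a rule as a vector of $2^m$ probabilities depending on the type. The rules form a bounded closed convex subset of an $L^2$ space, so a maximizing sequence has a subsequence converging weakly to a rule. Along it every $\Phi_j(t)$ converges, and so does the first term of $\mathcal W$ by dominated convergence. The expected cost is weakly lower semicontinuous, since it is the supremum over $r$ of the continuous linear functionals $\E[\min\{c(S),r\}]$. Hence the limit is a maximizer.

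If contest $j$ is not flat, then $H_j$ is strictly concave. Two maximizers must then have the same $\Phi_j$ almost everywhere, and by right-continuity everywhere. If the contest is flat, $u_j$ and $\beta_j$ do not depend on $\Phi_j$.
\end{proof}

\section{Missing Proofs in Section \ref{sec:designer}}

We use the one-dimensional area formula \cite{EG92}: for Lipschitz $G:[0,\infty)\to\mathbb R$ and Borel $h\ge0$,
\begin{equation}\label{eq:area}
\int_0^\infty h(t)|G'(t)|\,dt=\int_{\mathbb R}\ \sum_{t\in G^{-1}(\ell)}h(t)\,d\ell .
\end{equation}

\subsection{Proof of Lemma \ref{lem:demand}}

\begin{proof}
We first show the following for any $z\in\mathbb R^m$. Let $X,Y\in\Opt_c(z)$, and suppose that $Y$ maximizes $d(\cdot)$ over $\Opt_c(z)$, or that $X$ minimizes it. Then $|X\cap P|\le|Y\cap P|$.

Take a counterexample with $|X\triangle Y|$ smallest, and pick $k\in(X\setminus Y)\cap P$. Let $J$ be given by Definition~\ref{def:sub}, and put $X'=(X\setminus\{k\})\cup J$ and $Y'=(Y\setminus J)\cup\{k\}$. The exchange preserves the sum of the $z$-values and does not increase the sum of the costs. Hence $X',Y'\in\Opt_c(z)$. Under either hypothesis,
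\[
d_k-d(J)=d(Y')-d(Y)=d(X)-d(X')\le0.
\]
Since $d_k>\ell>0$, the set $J$ consists of one element of $P$. Then $(X',Y)$ under the first hypothesis, or $(X,Y')$ under the second, is a smaller counterexample. This is a contradiction.

Now choose $0=\tau_0<\dots<\tau_r=1$ and sets $S_1,\dots,S_r$ such that $S_i\in\Opt_c(y+\tau d)$ for all $\tau\in[\tau_{i-1},\tau_i]$. This is possible because the optimal value is a maximum of finitely many affine functions of $\tau$. The set $S_i$ maximizes $d(\cdot)$ among the optimal sets at $\tau_{i-1}$, and minimizes it among those at $\tau_i$. Therefore
\[
|S\cap P|\le|S_1\cap P|\le\dots\le|S_r\cap P|\le|S^*\cap P|.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:level}}

\begin{proof}
For $k\neq j$, $|D_k'|$ is at most a constant times $\Phi_k+\Psi_k$, so it is integrable. By \eqref{eq:area} with $h=1$, almost every level set of $D_k$ is finite. For $k=j$ we have $D'(t)\to\xi(0)-x(0)=\varepsilon>0$. So $D$ is eventually strictly increasing and tends to infinity, and the same argument applies on the remaining bounded interval. Next apply \eqref{eq:area} to the indicator of the set where $D_k'=0$ or one of $\Phi_k,\Psi_k$ jumps. The left side is zero, so almost every level set avoids this set. Thus almost every level is regular.

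Let $\ell>0$ be regular. Let $\Gamma_k$ be the value of $\Pr[k\in S,\ D_k(v_k)>\ell]$ under winner-take-all minus its value under the alternative. Apply Lemma~\ref{lem:demand} to each type, with $y_k=u_k(v_k)$ and $d_k=D_k(v_k)$. By \eqref{eq:entry}, taking expectations gives $\sum_k\Gamma_k\ge0$.

Let $t_1<\dots<t_r$ be the points of $D_k^{-1}(\ell)$. Since $D_k(0)=0$, the function crosses $\ell$ upward at odd indices and downward at even ones. So $\{D_k>\ell\}=(t_1,t_2)\cup(t_3,t_4)\cup\cdots$, where the last interval is unbounded if $r$ is odd, and
\begin{equation}\label{eq:gamma}
\Gamma_k=\sum_{i=1}^r(-1)^{i-1}\big(\Phi_k(t_i)-\Psi_k(t_i)\big).
\end{equation}
Let $k\ne j$. At an upward crossing $x_k(\Phi_k(t_i))>x_k(\Psi_k(t_i))$, so $\Phi_k(t_i)<\Psi_k(t_i)$. At a downward crossing the inequalities are reversed. Hence $\Gamma_k\le0$ for every $k\neq j$, and it follows that $\Gamma_j\ge0$.
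\end{proof}

\subsection{Proof of Lemma \ref{lem:compare}}

We begin with three properties of $\delta$. Since $\delta(0)=\varepsilon>0$ and $\delta(1)=-w_n\le0$, the function has a smallest zero $s_0\in(0,1]$.

\begin{claim}\label{cl:delta}
\begin{enumerate}
\item[(a)] The ratio $x/\xi$ is non-decreasing on $[0,1)$. The function $\delta$ is non-negative and non-increasing on $[0,s_0]$, and non-positive on $[s_0,1]$.
\item[(b)] $\delta\ge\varepsilon(2\xi-1)\ge-\varepsilon$.
\item[(c)] $\delta\ge0$ on $[0,1/n]$.
\end{enumerate}
\end{claim}

\begin{proof}
Each ratio $b_k(s)/\xi(s)=\binom{n-1}{k-1}(\frac{s}{1-s})^{k-1}$ is non-decreasing. Writing $\delta=\xi\cdot(1-x/\xi)$ gives (a). For (b), use $x\le w_1\xi+w_2(1-\xi)$ and $w_2\le\varepsilon$. For $s\le1/n$ each of the ratios is at most one, which gives (c).
\end{proof}

Fix a regular level $\ell$, and let $t_1<\dots<t_r$ be the points of $D^{-1}(\ell)$. Write
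\[
\phi_i=\Phi(t_i),\qquad\psi_i=\Psi(t_i),\qquad d_i=|D'(t_i)|>0 .
\]
Both $\phi_i$ and $\psi_i$ are non-increasing in $i$. If $\ell>0$, then $r$ is odd and the upward crossings have odd indices. In that case define the gain of entrants on each interval of $\{D>\ell\}$ by
\[
\gamma_i=(\phi_i-\phi_{i+1})-(\psi_i-\psi_{i+1})\quad(i<r\text{ odd}),\qquad\gamma_r=\phi_r-\psi_r.
\]
Lemma~\ref{lem:level} and \eqref{eq:gamma} give
\begin{equation}\label{eq:gains}
\sum_{i\text{ odd}}\gamma_i\ge0.
\end{equation}
Define $s_1\in(0,1]$ by $\xi(s_1)=w_1$.

\begin{claim}\label{cl:pair}
Let $\ell>0$. Then $\gamma_r\le s_1$, and the following hold for every odd $i<r$.
\begin{enumerate}
\item[(a)] If $\gamma_i\ge-s_1$ and $\phi_i<\psi_i$, then $d_i+d_{i+1}\le\varepsilon+\delta(\psi_i)-\delta(\psi_{i+1})$.
\item[(b)] If $\gamma_i\ge0$, then $\delta(\psi_{i+1})<0$ and $d_i+d_{i+1}\le\varepsilon$.
\end{enumerate}
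\end{claim}

\begin{proof}
At the last crossing, $\xi(\phi_r)>x(\psi_r)\ge\xi(s_1)\xi(\psi_r)$. Taking roots gives $1-\phi_r>(1-s_1)(1-\psi_r)\ge1-s_1-\psi_r$. Thus $\gamma_r\le s_1$.

For the rest, we write the indices $i,i+1$ as $1,2$. We have $d_1=\xi(\phi_1)-x(\psi_1)$ and $d_2=x(\psi_2)-\xi(\phi_2)$, so
\[
d_1+d_2=\big[\xi(\phi_1)-\xi(\psi_1)\big]+\xi(\psi_2)-\xi(\phi_2)+\delta(\psi_1)-\delta(\psi_2).
\]
Also $\xi(\phi_2)<x(\psi_2)\le w_1$, so $\phi_2>s_1$. Suppose that $\phi_1<\psi_1$ and $\gamma_1\ge-s_1$. Shifting the interval $[\phi_1,\psi_1]$ to the left by $\psi_1-\psi_2$ gives $[\phi_2+\gamma_1,\psi_2]\subseteq[0,1]$. Since $\xi$ is convex, the bracket is at most $\xi(\phi_2+\gamma_1)-\xi(\psi_2)$. Therefore
\begin{equation}\label{eq:pair}
d_1+d_2\le\xi(\phi_2+\gamma_1)-\xi(\phi_2)+\delta(\psi_1)-\delta(\psi_2).
\end{equation}
By monotonicity and convexity,
\[
\xi(\phi_2+\gamma_1)-\xi(\phi_2)\le\xi(\phi_2-s_1)-\xi(\phi_2)\le\xi(0)-\xi(s_1)=\varepsilon.
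\]
This proves (a).

For (b), let $\gamma_1\ge0$. We first show that $\phi_1<\psi_1$. If $\psi_1=1$, this follows from $\xi(\phi_1)>0$. If $\psi_1<1$, Claim~\ref{cl:delta}(a) gives
\[
\frac{\xi(\phi_1)}{\xi(\psi_1)}>\frac{x(\psi_1)}{\xi(\psi_1)}\ge\frac{x(\psi_2)}{\xi(\psi_2)}>\frac{\xi(\phi_2)}{\xi(\psi_2)}.
\]
Put $\sigma=\psi_1-\psi_2\ge0$. Taking roots and using $\gamma_1\ge0$, we get
\[
\frac{1-\phi_1}{1-\psi_1}>\frac{1-\phi_2}{1-\psi_2}\ge\frac{1-\phi_1+\sigma}{1-\psi_1+\sigma},
\]
which forces $\phi_1<\psi_1$. It follows that $\phi_2-\psi_2=\phi_1-\psi_1-\gamma_1<0$. Hence $x(\psi_2)>\xi(\phi_2)>\xi(\psi_2)$, that is, $\delta(\psi_2)<0$. By Claim~\ref{cl:delta}, $\delta(\psi_1)\le0$ and $-\delta(\psi_2)\le\varepsilon$. As $\xi(\phi_2+\gamma_1)\le\xi(\phi_2)$, inequality \eqref{eq:pair} yields $d_1+d_2\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
By \eqref{eq:cond}, $M\ge0$, so $f\ge0$ wherever $D'=0$. On the remaining set, apply \eqref{eq:area} to the positive and negative parts of $f/|D'|$. This gives
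\begin{equation}\label{eq:levels}
\int_0^\infty f(t)\,dt\ge\int_{\mathbb R}\Sigma(\ell)\,d\ell,\qquad\text{where }\ \Sigma(\ell)=\sum_{i=1}^r\frac{f(t_i)}{d_i}.
\end{equation}
We show that $\Sigma(\ell)\ge0$ at every regular level. Write $A_i,M_i,\delta_i$ for the values of $A,M,\delta$ at $\psi_i$. Then $1\ge A_1\ge\dots\ge A_r\ge0$. The hypothesis on $f$ gives $f(t_i)/d_i\ge\rho_i$, where
\[
\rho_i=\begin{cases}M_i/d_i-A_i&\text{at an upward crossing,}\\ M_i/d_i+A_i&\text{at a downward crossing.}\end{cases}
\]
Claim~\ref{cl:delta}(b) and $A\ge1-\xi$ imply
\begin{equation}\label{eq:deltaA}
\delta\ge\varepsilon(1-2A).
\end{equation}
There are three cases.

\medskip\noindent\textbf{(a)} $\ell<0$. The first crossing is downward and the last is upward. So $\Sigma(\ell)\ge(A_1-A_2)+\dots+(A_{r-1}-A_r)\ge0$.

\medskip\noindent\textbf{(b)} $\ell>0$, and $\gamma_i\ge0$ for some odd $i<r$. By Claim~\ref{cl:pair}(b) and \eqref{eq:deltaA}, $A_i\ge A_{i+1}>\frac12$. Thus $M_i,M_{i+1}\ge\varepsilon/4$, and
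\[
\frac{M_i}{d_i}+\frac{M_{i+1}}{d_{i+1}}\ge\frac\varepsilon4\cdot\frac4{d_i+d_{i+1}}\ge1.
\]
Since $A_1-A_2+\dots+A_r\le A_1\le1$, we obtain $\Sigma(\ell)\ge0$.

\medskip\noindent\textbf{(c)} $\ell>0$, and $\gamma_i<0$ for all odd $i<r$. By \eqref{eq:gains} and Claim~\ref{cl:pair}, we have $0\le\gamma_r\le s_1$ and $\gamma_i\ge-s_1$ for all odd $i$.

At any upward crossing with $\phi_i\ge\psi_i$ we have $d_i\le\delta_i$. Then $M_i\ge\delta_iA_i\ge d_iA_i$, so $\rho_i\ge0$. In particular $\rho_r\ge0$. It remains to prove $\rho_i+\rho_{i+1}\ge0$ for odd $i<r$. Since $\rho_{i+1}\ge0$, we may assume $\phi_i<\psi_i$. Claim~\ref{cl:pair}(a) and \eqref{eq:deltaA} then give $d_i+d_{i+1}\le\delta_i+2\varepsilon A_{i+1}$. Both $M_i$ and $M_{i+1}$ are at least $\varepsilon\chi(A_{i+1})\ge\varepsilon A_{i+1}(1-A_{i+1})$. Consequently
\begin{align*}
(d_i+d_{i+1})(A_i-A_{i+1})&\le\delta_i^+A_i+2\varepsilon A_{i+1}(1-A_{i+1})\\
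&\le M_i+2\sqrt{M_iM_{i+1}}\\
&\le(d_i+d_{i+1})\Big(\frac{M_i}{d_i}+\frac{M_{i+1}}{d_{i+1}}\Big),
\end{align*}
where the last step is the Cauchy--Schwarz inequality. This says that $\rho_i+\rho_{i+1}\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{claim}\label{cl:weight}
Let $A$ be continuous and non-decreasing with $A(0)=0$ and $A(1)=1$. Suppose that $A\ge1-\xi$ and $\int_0^1\delta\,dA\ge\varepsilon/4$. Then $A$ and $M(\psi)=\int_0^\psi\delta\,dA$ satisfy \eqref{eq:cond}. If contests are substitutes, then $\int\beta^*dA\ge\int\beta\,dA$.
\end{claim}

\begin{proof}
Let $\psi\le s_0$. Since $\delta$ is non-increasing on $[0,\psi]$, we have $M(\psi)\ge\delta(\psi)A(\psi)$. On this interval $\delta\ge\varepsilon(1-2A)^+$ by \eqref{eq:deltaA}, so
\[
M(\psi)\ge\varepsilon\int_0^{A(\psi)}(1-2a)^+da=\varepsilon\chi(A(\psi)).
\]
For $\psi\ge s_0$ we have $\delta(\psi)\le0$ and $M(\psi)\ge M(1)\ge\varepsilon/4$. Thus \eqref{eq:cond} holds. The last statement follows from \eqref{eq:layer}, \eqref{eq:master} and Lemma~\ref{lem:compare}.
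\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the quantile characterization of the increasing convex order \cite[Section 4.A]{SS07}. For integrable random variables, the asserted inequalities hold if and only if, for every $p\in(0,1]$, the average of the quantile function over $[1-p,1]$ is at least as large for $Y^*$ as for $Y$.

By Lemma~\ref{lem:rep}, $Y$ is distributed as $\beta(\min_iU_i)$ for $n$ independent uniform variables $U_i$. The minimum has distribution function $F(s)=1-(1-s)^n$. The average in question is therefore $\int\beta\,dA$ with $A=\min\{F/p,1\}$, and likewise for $Y^*$. We verify the hypotheses of Claim~\ref{cl:weight}. Clearly $A\ge F\ge1-\xi$.

Let $I_k=\int_0^1b_k\,dF$. Evaluating the beta integrals gives
\[
I_1=\frac n{2n-1}>\frac12,\qquad\frac{I_{k+1}}{I_k}=\frac{n-k}{2n-k-1}\le\frac12 .
\]
Since $\sum_{k\ge2}w_k\le\varepsilon$, we get
\[
\int_0^1\delta\,dF=\varepsilon I_1-\sum_{k\ge2}w_kI_k\ge\frac{\varepsilon I_1}2\ge\frac\varepsilon4.
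\]
Now $\int\delta\,dA$ is the average of $\delta$ over $[0,F^{-1}(p)]$ with respect to $dF$. If $F^{-1}(p)\ge s_0$, this average is at least $\frac1p\int_0^1\delta\,dF\ge\varepsilon/4$, because $\delta\le0$ beyond $s_0$. If $F^{-1}(p)<s_0$, it is at least the average over $[0,s_0]$, because $\delta$ is non-increasing there. So it is again at least $\varepsilon/4$, and Claim~\ref{cl:weight} applies.
\end{proof}

\subsection{Proof of Corollary \ref{cor:spe}}

\begin{proof}
Replacing each effort $e_k$ by $C_k(e_k)$ preserves ranks and gives the model with linear costs. If $C_j$ is concave and $g$ is non-decreasing and convex, then $g\circ C_j^{-1}$ is non-decreasing and convex. Apply Theorem~\ref{thm:main} to this function. The dominant strategies, together with an sBNE from Theorem~\ref{thm:eq} after each prize profile, form a subgame perfect equilibrium.
\end{proof}

\subsection{Proof of Theorem \ref{thm:total}}

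\begin{proof}
We first use two skill levels. Put $N=n-1$, $q=10^{-2}$ and $h=10^{-4}$. A contestant is \emph{low}, with skill $L$, with probability $q$. Otherwise she is \emph{high}, with skill $L+1$. Contest $2$ has $n-\lceil qN\rceil$ prizes of size $a$, and contest $3$ has one prize of size $aq^{-N}$. The numbers $L,a>0$ are chosen below. With $B(z)=\Pr[\Bin(N,z)\ge qN]$, we have
\[
x_2(s)=aB(1-s),\qquad x_3(s)=a\big((1-s)/q\big)^N.
\]

Consider the following entry rule with parameters $\eta\in(0,h]$ and $b\in(0,q)$. Low types enter contest $1$. A mass $b$ of them also enter contest $3$, and the rest enter contest $2$. High types enter contest $3$. A mass $\eta$ of them also enter contest $1$, and the rest enter contest $2$. This gives
\[
\begin{array}{c|ccc}
&\Phi_1(t)&\Phi_2(t)&\Phi_3(t)\\\hline
0\le t<L&q+\eta&1-\eta-b&1-q+b\\
L\le t<L+1&\eta&1-q-\eta&1-q
\end{array}
\]
Choose $b$ so that $B(\eta+b)=(1-b/q)^N$, and call the common value $r(\eta)$. Such a $b$ exists, since the left side increases within $(0,1)$ while the right side falls from $1$ to $0$. Comparing $b$ with $2h$ and using the Chernoff bound $B(z)\le(ez/q)^{qN}$, we get
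\[
r(\eta)\le\max\{B(3h),\,0.98^N\}\le e^{-0.02N}.
\]
Low types earn $aLr(\eta)$ in each of contests $2$ and $3$. High types earn $a(Lr(\eta)+B(q+\eta))$ in contest $2$, and the larger amount $a(Lr(\eta)+1)$ in contest $3$. By Lemma~\ref{lem:rep}, the rule is an equilibrium rule if
\begin{align}
x_1(q+\eta)&\ge a\,r(\eta),\label{eq:low}\\
Lx_1(q+\eta)+x_1(\eta)&=a\big(Lr(\eta)+B(q+\eta)\big).\label{eq:high}
\end{align}

Two equal prizes give the interim allocation function $x(s)=\frac12(1-s)^{N-1}(1+(N-1)s)$. We arrange that $\eta=h$ is an equilibrium for two prizes, and that $\eta=h^*:=h-0.995(\ln N)/N$ is an equilibrium for one prize. Let $p_1=1-q-h$ and $p_2=1-h$, and put
\[
Z_1=x(q+h),\quad Z_2=x(h),\quad X_1=\xi(q+h^*),\quad X_2=\xi(h^*).
\]
As $n\to\infty$, $Z_i=\Theta(Np_i^N)$ and $X_i\sim p_i^NN^{0.995/p_i}$. Since $e^{-0.011}<p_1<0.995<p_2$, we have
\[
Z_1/X_1\to0,\qquad X_2/Z_2\to0,\qquad X_1,Z_1\ge e^{-0.011N}\ \text{ for large }n.
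\]
The two instances of \eqref{eq:high} have a common solution $a$ if
\[
(LZ_1+Z_2)\big(Lr(h^*)+B(q+h^*)\big)=(LX_1+X_2)\big(Lr(h)+B(q+h)\big).
\]
Substitute $L=\theta Z_2/X_1$ with $\theta\in[\frac12,2]$, and divide by $Z_2$. Both terms $Lr$ tend to zero, and both values of $B$ tend to one by Chebyshev's inequality. So the left side tends to $1$ and the right side to $\theta$, uniformly in $\theta$. By the intermediate value theorem there is a solution for large $n$, and it satisfies $\theta\to1$. Then $a\sim Z_2\le\frac12$, so both instances of \eqref{eq:low} hold for large $n$. By Theorem~\ref{thm:eq}, these two equilibria determine the designer's utilities.

For $k<n$ equal prizes with sum one, differentiation shows that
\begin{equation}\label{eq:simple}
n\int_0^\phi\big(x_1(s)-x_1(\phi)\big)\,ds=\Pr[\Bin(n,\phi)\ge k+1].
\end{equation}
By Lemma~\ref{lem:rep}, the total effort therefore falls short of $L+1$ by
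\[
L\Pr[\Bin(n,q+\eta)\le k]+\Pr[\Bin(n,\eta)\le k].
\]
For one prize, this shortfall is at least $Ln(q+h^*)X_1\sim n(q+h)Z_2$. For two prizes, note that $\Pr[\Bin(n,s)\le2]\sim ns\,x(s)$ for fixed $s\in(0,1)$, and that $LZ_1=o(Z_2)$. The shortfall is thus $(1+o(1))nhZ_2$. Hence two prizes are strictly better for large $n$.

Finally, fix such an $n$ and add to each contestant's skill an independent term uniform on $[0,\zeta]$. The skill distribution becomes continuous. Averaging an entry rule over this term gives a rule for the two-level market. Averaging changes each $\Phi_k$ only on a set of length $2\zeta$, so it changes $\mathcal W$ and the total effort by $O(\zeta)$. Every two-level rule is such an average. By Theorem~\ref{thm:eq}, the average of an equilibrium rule therefore maximizes the two-level $\mathcal W$ up to $O(\zeta)$. The two-level rules with $|S|\le2$ form a compact finite-dimensional set, and all limit points of these averages are maximizers. So the total effort converges as $\zeta\to0$ under both prize structures, and the strict inequality persists for small $\zeta$.
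\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}

\begin{proof}
By Lemma~\ref{lem:rep}, an effort objective equals $\int_0^1\beta(s)\,n\sum_k\alpha_kb_k(s)\,ds$. The weight is non-negative and non-increasing, so it is a mixture of indicators of intervals $[0,p]$. It suffices to prove $\int_0^p\beta^*\ge\frac12\int_0^p\beta$ for $p\in(0,1]$.

For $p\le1/n$, take $A(s)=\min\{s/p,1\}\ge1-\xi(s)$. By Claim~\ref{cl:delta}(c) and \eqref{eq:deltaA},
\begin{equation}\label{eq:smallp}
\frac1p\int_0^p\delta(s)\,ds=\int_0^1\delta\,dA\ge\varepsilon\int_0^1(1-2a)^+da=\frac\varepsilon4 .
\end{equation}
Claim~\ref{cl:weight} gives the inequality even without the factor $\frac12$.

Let $p>1/n$. Put $G(s)=n\min\{s,p\}$ and $f=K_G^*(\Phi)-\frac12K_G(\Psi)$. By \eqref{eq:layer}, we must show $\int f\ge0$. Define
\[
\omega=n\int_0^{1/n}\xi(s)\,ds=1-\Big(1-\frac1n\Big)^n>\frac58,\qquad \Lambda(z)=z+\frac n2\int_0^1(x(s)-z)^+ds .
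\]
The function $\Lambda$ is convex, with $\Lambda(0)\le\frac12$ and $\Lambda(w_1)=w_1$. Since $K_G^*(\phi)\ge\omega-\xi(\phi)$, we have
\begin{equation}\label{eq:half}
f(t)\ge\omega-\Lambda\big(x(\Psi(t))\big)-D'(t).
\end{equation}

\noindent\textbf{(a)} $\varepsilon\le\frac12$. We apply Lemma~\ref{lem:compare} with $A(\psi)=\min\{n\psi,1\}$ and
\[
M(\psi)=\begin{cases}n\int_0^\psi\delta(s)\,ds&\text{if }\psi<1/n,\\ \omega-\Lambda(x(\psi))&\text{if }\psi\ge1/n.\end{cases}
\]
The required bound on $f$ follows from \eqref{eq:master} in the first range and from \eqref{eq:half} in the second. In the first range, \eqref{eq:cond} holds by \eqref{eq:smallp} and Claim~\ref{cl:weight}. For $\psi\ge1/n$, convexity of $\Lambda$ on $[0,x(1/n)]$ gives
\begin{equation}\label{eq:Lambda}
\Lambda(x(\psi))\le\max\Big\{\frac12,\ n\int_0^{1/n}x(s)\,ds\Big\}.
\end{equation}
With \eqref{eq:smallp}, this yields $M(\psi)\ge\min\{\frac18,\frac\varepsilon4\}=\frac\varepsilon4$.

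It remains to check $M(\psi)\ge\delta(\psi)$ when $\psi\ge1/n$ and $\delta(\psi)>0$. In that case $\delta$ is non-increasing on $[0,\psi]$, so $x(s)-x(\psi)\le\xi(s)-\xi(\psi)$ there. Hence
\[
M(\psi)-\delta(\psi)\ge\omega-\Big(\xi(\psi)+\frac n2\int_0^\psi(\xi(s)-\xi(\psi))\,ds\Big)\ge0.
\]
The last step is \eqref{eq:Lambda} with $\xi$ in place of $x$.

\medskip\noindent\textbf{(b)} $\varepsilon>\frac12$. Now $\Lambda\le\frac12$ on $[0,w_1]$, so $f\ge\frac18-D'$ by \eqref{eq:half}. Thus \eqref{eq:levels} applies, and we again show $\Sigma(\ell)\ge0$ at regular levels. A negative level has equally many upward and downward crossings, so $\Sigma(\ell)\ge0$. At a positive level with $r\ge3$, we have $d_1+d_2\le x(\psi_2)-x(\psi_1)\le\frac12$, and
\[
\Sigma(\ell)\ge\frac1{8d_1}+\frac1{8d_2}-1\ge0.
\]
At a positive level with $r=1$, inequality \eqref{eq:gains} gives $\phi_1\ge\psi_1$. Then $0<d_1\le\delta(\psi_1)\le\delta(s)$ for $s\le\psi_1$. By \eqref{eq:master}, $f(t_1)\ge\int_0^{\psi_1}(\delta-d_1)\,dG\ge0$.
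\end{proof}

\subsection{Proof of Theorem \ref{thm:compl}}

\begin{proof}
Let $K=m-1\ge12$ and $q=2/K$. We consider designer $m$. Each contest $k\in[K]$ offers a single prize of $1$, and every type has skill $K$ in it. The types are as follows, and all non-empty sets not listed have infinite cost.
\begin{itemize}
\item For each $k\in[K]$, type $k$ has probability $(1-q)/K$ and skill $1$ in contest $m$. Her costs are $c(\{m\})=0$ and $c(\{k\})=K-2$.
\item The \emph{star} has probability $q$ and skill $7K$ in contest $m$. Her costs are $c(\{m\})=14K/3$ and $c([K])=K(K-2)$.
\end{itemize}

Under the prizes $(\frac23,\frac13)$, let the star enter $[K]$ and the other types enter contest $m$. Then $u_k(K)=K(1-q)=K-2$ for $k\in[K]$. Type $k$ would earn zero by entering contest $k$. The star earns zero, and would earn at most $\frac23\cdot7K-14K/3=0$ in contest $m$. So this is an equilibrium rule. By Lemma~\ref{lem:rep}, the total effort in contest $m$ is $(1-q)^2/3\ge\frac15$. The highest effort is at least half of that, so the designer's utility is at least $\alpha_1/10$.

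Under the prizes $(1,0)$, let the star enter contest $m$ and type $k$ enter contest $k$. Then $u_k(K)=K-1+q$. Type $k$ earns $1+q$, and could earn at most $1$ in contest $m$. The star earns $7K(1-q)-14K/3=7K/3-14$. This is at least the $K(1+q)=K+2$ that she would earn from $[K]$, because $K\ge12$. So this is an equilibrium rule. By \eqref{eq:simple}, the total effort in contest $m$ is $7Kq^2=28/K$, and the designer's utility is at most $28\alpha_1/K$. Both utilities are unique by Theorem~\ref{thm:eq}, and their ratio is at most $280/K$.
\end{proof}

\end{document}
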